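# A short proof of the Luo–Zeng estimates for highly subsonic heat-conducting flows with a free surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Zeng proved a priori estimates for the free surface problem of the inviscid, heat-conducting, zero Mach number system in dimensions $n=2,3$, using an energy of order $n+2$. We give a short proof of their theorem, with the same energy and all of its conclusions. The proof makes no pointwise a priori assumptions on derivatives beyond the Taylor sign condition and a bound on the injectivity radius, and it uses no estimates for derivatives of the curvature. It works at every order $m\ge4$, and the time interval does not depend on the $L^\infty$ norms of the initial gradients.

## 1. Introduction

### 1.1 The theorem

Let $n\in\{2,3\}$. A fluid with velocity $v$, pressure $p$ and temperature $\Theta$ occupies a bounded domain $\Omega_t\subset\mathbb R^n$, whose boundary $\Gamma_t$ moves with the fluid. With $D=\partial_t+v\cdot\nabla$, the equations are

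$$
\begin{gathered}
Dv=-\Theta\nabla p,\qquad \operatorname{div}v=\Delta\Theta,\qquad D\Theta=\Theta\Delta\Theta\quad\text{in }\Omega_t,\\
p=0,\qquad \Theta=\Theta_b\quad\text{on }\Gamma_t .
\end{gathered}\tag{1}
$$

Here $\Theta_b>0$ is a constant, and the conductivity is normalized to $1$, as in [LZ]. Solutions are smooth up to the boundary, and the $\Gamma_t$ form a smooth family of embedded hypersurfaces. Repeated indices are summed.

Let $N$ be the outer unit normal and $\Pi=I-N\otimes N$. For a tensor $\alpha$, $\Pi\alpha$ means that $\Pi$ is applied to every index. Put
$$\bar\partial_i=\Pi_{ij}\partial_j,\qquad \mathrm{II}_{ij}=\bar\partial_iN_j,\qquad a=-\partial_Np .$$
The injectivity radius $\iota(t)$ is the largest number such that $(x,s)\mapsto x+sN(x)$ is injective on $\Gamma_t\times(-\iota,\iota)$.

Fix a number $d_0\in[\iota(0)/16,\iota(0)/2]$ and a smooth cutoff $0\le\eta\le1$ with $\eta=1$ on $[0,d_0/4]$, $\eta=0$ on $[d_0/2,\infty)$ and $|\eta'|\le8/d_0$. With $d=\operatorname{dist}(\cdot,\Gamma_t)$, set
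$$\varrho=I-\eta(d)^2\,\nabla d\otimes\nabla d,\qquad Q(\alpha,\beta)=\varrho^{i_1j_1}\cdots\varrho^{i_rj_r}\alpha_{i_1\dots i_r}\beta_{j_1\dots j_r}.$$
Thus $\varrho=\Pi$ on $\Gamma_t$. The energies of [LZ] are $E_0=\int_{\Omega_t}\Theta^{-1}|v|^2$ and, for $r\ge1$,

$$
\begin{aligned}
E_r={}&\int_{\Omega_t}\Theta^{-1}Q(\nabla^rv_k,\nabla^rv_k)+\int_{\Gamma_t}a^{-1}|\Pi\nabla^rp|^2\\
&+\int_{\Omega_t}|\nabla^{r-1}\operatorname{curl}v|^2+\int_{\Omega_t}|\nabla D^{r-1}\operatorname{div}v|^2 .
\end{aligned}\tag{2}
$$

**Theorem 1.** *Let $n\in\{2,3\}$, $m\ge4$ and $E=E_0+\dots+E_m$. There is a continuous function $\tau_m:[1,\infty)\to(0,\infty)$ with the following property. Consider a smooth solution of (1) on $[0,T]$ with initial temperature $\Theta_0$, such that $\min\Theta_0>0$ and $a_0:=\min_{\Gamma_0}a>0$. Let $A\ge1$ be an upper bound for*
$$|\Omega_0|,\quad 1/\iota(0),\quad 1/a_0,\quad 1/\min\Theta_0,\quad \max\Theta_0,\quad E(0).$$
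*Then for $0\le t\le\min\{T,\tau_m(A)\}$,*

$$E(t)\le2E(0),\qquad \tfrac12|\Omega_0|\le|\Omega_t|\le2|\Omega_0|,\qquad \iota(t)\ge\tfrac12\iota(0),\qquad a\ge\tfrac12a_0,\tag{3}$$

$$\min\Theta_0\le\Theta\le\max\Theta_0,\qquad |\mathrm{II}|+1/\iota(t)\le5/\iota(0).\tag{4}$$

The main theorem of Luo and Zeng [LZ, Theorem 1.5] follows by taking $m=n+2$, because their constant $K_0=\max_{\Gamma_0}|\mathrm{II}|+1/\iota(0)$ is at least $1/\iota(0)$.

### 1.2 Previous results

Alazard [A] justified the low Mach number limit with heat conduction in the absence of boundaries. For constant $\Theta$, problem (1) is the free boundary Euler problem. Christodoulou and Lindblad [CL] proved a priori estimates for it with $n+1$ derivatives.

Luo and Zeng [LZ] extended the method of [CL] to (1), with $n+2$ derivatives. Their time interval depends also on
$$M_0=\max_{\Omega_0}\,(|\nabla p|+|\nabla v|+|\nabla\Theta|)\big|_{t=0}.$$
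Their proof expands the differentiated equations explicitly and estimates each order separately. It then recovers a list of pointwise a priori bounds on derivatives of $v$, $p$, $\Theta$ and $\operatorname{div}v$.

Gu and Wang [GW] obtained $H^4$ estimates in a slab, in Lagrangian coordinates, through the low Mach number limit of the Euler–Fourier system. They use a Neumann condition for the temperature and a different energy. R. Zhang [Z] treated a magnetohydrodynamic version, using a hierarchy of energy inequalities and a separate argument for the injectivity radius.

### 1.3 What is new

The main contribution is the proof, which rests on four simplifications.

1. **Comparison with the pressure.** A function vanishing on the boundary is compared directly with $p$ (Lemma 3). This replaces the higher projection formulas and all estimates for derivatives of $\mathrm{II}$.
2. **One induction.** In the unknowns $\log\Theta$, $p$, $v$ the system is triangular. Counting weights shows that $E$ controls every norm we need (Proposition 6). No higher commutator is expanded.
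3. **A crude energy inequality suffices.** The Taylor sign condition bounds $E(0)$ from below, so $dE/dt\le C$ already gives $E(t)\le2E(0)$.
4. **One scalar inequality for the geometry.** Differentiating Federer's formula for the reach controls the curvature and the injectivity radius together.

Theorem 1 is also stronger than the theorem of [LZ]. It does not involve $M_0$, and it holds for all $m\ge4$. In particular, for $n=3$ the estimates close with $n+1$ derivatives, as in [CL]. We do not treat $n=2$, $m=3$, and we have not compared these two improvements in detail with [Z].

Lemma 2 and the boundary cancellation in Section 5 come from [CL]. The energy and the estimate of its last term come from [LZ]. All of these are proved again here. Counting a material derivative like a spatial one is customary for compressible liquids; see [LL, GW]. Apart from the maximum principle, we quote only the classical facts listed in Section 2.

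## 2. Conventions and standard facts

In Sections 2–5 we fix a time, write $\Omega,\Gamma$ for $\Omega_t,\Gamma_t$, and assume that for some $B\ge1$,

$$|\Omega|\le B,\qquad B^{-1}\le d_0\le\iota,\qquad a\ge B^{-1},\qquad B^{-1}\le\Theta\le B,\qquad E\le B.\tag{H}$$

The constants in $\lesssim$ and $O(\cdot)$ depend only on $B$ and $m$. We write $\|\cdot\|_s$ for the $H^s(\Omega)$ norm and $\|\cdot\|_\Gamma$ for the $L^2(\Gamma)$ norm. All functions are smooth on $\overline\Omega$.

**Geometry.** The number $\iota$ is the reach of $\Gamma$. Federer's formula [F, Theorem 4.18] states that

$$\frac1\iota=\sup_{x\ne y\in\Gamma}\frac{2\,|N(x)\cdot(y-x)|}{|y-x|^2}.\tag{5}$$

So the two open balls of radius $\iota$ tangent to $\Gamma$ at any point do not meet $\Gamma$. The principal curvatures are therefore at most $1/\iota$ in absolute value, and $|\mathrm{II}|\le\sqrt2/\iota$. Since one of the balls lies in $\Omega$, we also have $\iota\lesssim1$.

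The function $d$ is smooth on $\overline\Omega\cap\{d<\iota\}$, and $|\nabla^2d|\lesssim1$ where $d\le\iota/2$ [GT, §14.6]. Hence $\varrho$ and the vector field $V=-\eta(d)\nabla d$ are $O(1)$ in $W^{1,\infty}(\Omega)$. Note that $V=N$ on $\Gamma$.

**Sobolev inequalities.** By the ball condition, $\Omega$ is locally the region under a $1$-Lipschitz graph, on a scale depending only on $B$. Stein's extension operator $H^s(\Omega)\to H^s(\mathbb R^n)$ [S, Chapter VI, Theorem 5] therefore has norm $O(1)$ for $s\le m$. So the usual Sobolev and interpolation inequalities hold with uniform constants:

$$
\|f\|_{L^6}+\|f\|_{L^4(\Gamma)}\lesssim\|f\|_1,\qquad
\|f\|_{L^3}^2+\|f\|_\Gamma^2\lesssim\|f\|_0\|f\|_1,\qquad
\|f\|_{L^\infty}^2\lesssim\|f\|_1\|f\|_2 .\tag{6}
$$

The two trace bounds follow from the divergence theorem applied to $f^4V$ and $f^2V$. In particular $|\Gamma|\lesssim1$. Hölder's inequality and (6) give, for integers $s\ge0$,

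$$\|fg\|_s\lesssim\|f\|_{\max(s,2)}\|g\|_s,\qquad \|fg\|_s\lesssim\|f\|_{\max(s,1)}\big(\|g\|_s\|g\|_{s+1}\big)^{1/2}.\tag{7}$$

We abbreviate $[q]_r=(\|q\|_{r-1}\|q\|_r)^{1/2}$. Such a term can be absorbed, since for every $\delta>0$,

$$\|q\|_{r-1}\le[q]_r\le\delta\|q\|_r+C(\delta,B,m)\|q\|_0 .\tag{8}$$

If $q=0$ on $\Gamma$, Poincaré's inequality gives $\|q\|_0\le|\Omega|^{1/n}\|\nabla q\|_0$ [GT, (7.44)].

**The equations.** Let $G_{ik}=\partial_iv_k$, so that $D\nabla f=\nabla Df-G\nabla f$. More generally, for a string $I$ of indices, Leibniz's rule gives

$$D\partial_If=\partial_IDf-\sum_{\emptyset\ne J\subset I}\partial_Jv_k\;\partial_k\partial_{I\setminus J}f,\tag{9}$$

where $J$ runs over the nonempty subsequences of $I$. Put
$$\ell=\log(\Theta/\Theta_b),\qquad Lq=\operatorname{div}(\Theta\nabla q).$$
Then (1) and the divergence of its first equation give

$$L\ell=D\ell=\operatorname{div}v,\qquad Lp=-D^2\ell-\operatorname{tr}G^2,\qquad Dv=-\Theta\nabla p.\tag{10}$$

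All $D^j\ell$ and $D^jp$, $j\ge0$, vanish on $\Gamma$. The last term of (2) and Poincaré's inequality therefore give

$$\|D^j\ell\|_1\lesssim1\qquad(1\le j\le m).\tag{11}$$

For $s\ge2$ the space $H^s$ is a Banach algebra, so $\|\ell\|_s\lesssim1$ implies $\|\Theta^{\pm1}\|_s\lesssim1$.

## 3. Elliptic estimates

**Lemma 2** (cf. [CL, §5]). *For every vector field $w$ and every function $q$,*

$$|\nabla^rw|^2\lesssim Q(\nabla^rw_k,\nabla^rw_k)+|\nabla^{r-1}\operatorname{div}w|^2+|\nabla^{r-1}\operatorname{curl}w|^2\qquad(1\le r\le m),\tag{12}$$

$$\|q\|_r\lesssim\|\Delta q\|_{r-2}+\|\Pi\nabla^rq\|_\Gamma+\|q\|_{r-1}\qquad(2\le r\le m).\tag{13}$$

*Proof.* At a given point, rotate the axes so that $\varrho=\operatorname{diag}(1,\dots,1,\sigma)$ with $\sigma\ge0$. Then the $Q$ term controls all derivatives of $w$ of order $r$ that contain no $\partial_n$. Modulo the curl and the divergence,
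$$\partial_nw_k\equiv\partial_kw_n\quad(k<n),\qquad \partial_nw_n\equiv-\sum_{k<n}\partial_kw_k .$$
These relations remove the derivatives $\partial_n$ one at a time, which proves (12).

For (13), let $f=\partial_Iq$ and $g=\partial_Jq$, where $I,J$ are strings of length $r-2$. Writing derivatives as subscripts,
$$f_{ik}g_{jk}=f_{ij}\Delta g+\partial_j(f_{ik}g_k)-\partial_k(f_{ij}g_k).$$
Multiply by $\varrho^{ij}\varrho^{i_1j_1}\cdots\varrho^{i_{r-2}j_{r-2}}$, sum, and integrate by parts. The first divergence gives no boundary term, since $\varrho^{ij}N_j=0$. The boundary term from the second is pointwise $O(|\Pi\nabla^rq|\,|\nabla^{r-1}q|)$. Since $\|\nabla^{r-1}q\|_\Gamma\lesssim\|q\|_r$, we get
$$\int_\Omega Q(\nabla^{r-1}\partial_kq,\nabla^{r-1}\partial_kq)\lesssim\|q\|_r\big(\|\Delta q\|_{r-2}+\|\Pi\nabla^rq\|_\Gamma+\|q\|_{r-1}\big).$$
By (12) for $w=\nabla q$ at order $r-1$, the right side also bounds $\|q\|_r^2$. ∎

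Applying (12) to $v$ and using $E\le B$, we obtain

$$\|v\|_0\lesssim1,\qquad \|v\|_r\lesssim1+\|D\ell\|_{r-1}\qquad(1\le r\le m).\tag{14}$$

**Lemma 3** (comparison with the pressure). *Let $q=0$ on $\Gamma$. Suppose that $r=2$, or that $3\le r\le m$ and $\|p\|_r\lesssim1$. Then $\|\Pi\nabla^rq\|_\Gamma\lesssim[q]_r$.*

*Proof.* Differentiating $\nabla q=(\partial_Nq)N$ tangentially gives

$$\Pi\nabla^2q=(\partial_Nq)\,\mathrm{II}.\tag{15}$$

With (6), this settles the case $r=2$.

Let $r\ge3$. For any $f$ vanishing on $\Gamma$, Leibniz's rule gives
$$0=\bar\partial^{\,r}f=\Pi\nabla^rf+S(f)+A_1\nabla f,\qquad S(f)=\sum_{s=2}^{r-1}A_s\nabla^sf .$$
The coefficients $A_s$ do not depend on $f$. Their entries are sums of products of entries of $\Pi$ and its tangential derivatives, with $r-s$ derivatives in total.

On $\Gamma$ we have $\nabla q=\lambda\nabla p$, where $\lambda=-\partial_Nq/a$. Taking $f=q$ and $f=p$, we eliminate $A_1$:

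$$\Pi\nabla^rq+S(q)=\lambda\big(\Pi\nabla^rp+S(p)\big).\tag{16}$$

We now estimate $S$. First, $|A_{r-1}|\lesssim|\mathrm{II}|\lesssim1$. Next, on $\Gamma$,
$$\Pi=I-\frac{\nabla p\otimes\nabla p}{|\nabla p|^2},\qquad|\nabla p|=a\ge B^{-1}.$$
By the chain rule, $|A_s|$ is bounded by a constant times a sum of products
$$|\nabla^{1+w_1}p|\cdots|\nabla^{1+w_l}p|,\qquad w_i\ge1,\quad \textstyle\sum w_i=r-s .$$
For $s\ge2$, such a product is either the single factor $|\nabla^{r-1}p|$, or involves only derivatives of $p$ of order at most $r-2$, which are bounded. In both cases (6) gives $\|A_s\|_{L^4(\Gamma)}\lesssim1$. Therefore
$$\|S(f)\|_\Gamma\lesssim\|\nabla^{r-1}f\|_\Gamma+\sum_{s=2}^{r-2}\|\nabla^sf\|_{L^4(\Gamma)}\lesssim[f]_r .$$
Finally, $|\lambda|\lesssim\|\nabla q\|_{L^\infty}\lesssim[q]_r$ and $\|\Pi\nabla^rp\|_\Gamma^2\le\|\nabla p\|_{L^\infty}E\lesssim1$. The lemma follows from (16). ∎

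Consider the Dirichlet estimate

$$\|q\|_r\lesssim\|Lq\|_{r-2}\quad\text{for all $q$ vanishing on $\Gamma$}.\tag{$\mathrm{Dir}_r$}$$

**Lemma 4.** *We have $\|\ell\|_2\lesssim1$, and $(\mathrm{Dir}_2)$ holds. If $3\le r\le m$ and $\|\ell\|_{r-1}+\|Lp\|_{r-2}\lesssim1$, then $(\mathrm{Dir}_r)$ holds.*

*Proof.* Let $q=0$ on $\Gamma$. Testing against $q$ and using Poincaré's inequality gives $\|q\|_0\lesssim\|\Delta q\|_0$ and $\|q\|_0\lesssim\|Lq\|_0$. So (13), Lemma 3 and (8) give

$$\|q\|_2\lesssim\|\Delta q\|_0 .\tag{17}$$

Take $q=\Theta-\Theta_b$. Since $\Delta\Theta=D\ell$, we get $\|\Theta\|_2\lesssim1$ from (11). Hence $\|\ell\|_2\lesssim1$, because $H^1\subset L^4$.

Now let $r=2$, or let $r\ge3$ be as in the statement. From $\Delta q=\Theta^{-1}Lq-\nabla\ell\cdot\nabla q$ and (7),
$$\|\Delta q\|_{r-2}\lesssim\|Lq\|_{r-2}+[q]_r .$$
Thus (13) and (8) give

$$\|q\|_r\lesssim\|Lq\|_{r-2}+\|\Pi\nabla^rq\|_\Gamma .\tag{18}$$

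If $r\ge3$, first take $q=p$. Since $\|\Pi\nabla^rp\|_\Gamma^2\le\|\nabla p\|_{L^\infty}E\lesssim\|p\|_r$, we find $\|p\|_r\lesssim1+\|p\|_r^{1/2}$, and so $\|p\|_r\lesssim1$.

Lemma 3 therefore applies in every case. It bounds the last term of (18) by a multiple of $[q]_r$, which we absorb by (8). ∎

## 4. The energy controls the solution

### 4.1 Weights

A *letter* is a component of $\nabla^iD^jU$, where $U\in\{\ell,v,p\}$ and $i+j\ge1$. Its *weight* is $i+j-1$ and its *depth* is $j$. The weight of a monomial in $\Theta$ and the letters is the sum of the weights of its letters. Let $\mathcal P_w$ denote the polynomials, with universal coefficients, whose monomials have weight at most $w$.

The identities $\partial\Theta=\Theta\,\partial\ell$, $D\Theta=\Theta D\ell$ and (9) give three rules.

- Both $\partial$ and $D$ map $\mathcal P_w$ into $\mathcal P_{w+1}$.
- The operator $\partial$ does not raise depths. Besides derivatives of existing letters, it introduces only $\partial\ell$.
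- The operator $D$ raises depths by at most one. Besides derivatives of the unknowns already present, it introduces only $D\ell$ and spatial derivatives of $v$. It does not increase the largest number of spatial derivatives on a letter.

Applying $D^j$ to (10), we obtain

$$LD^j\ell=D^{j+1}\ell+X_j,\qquad LD^jp=-D^{j+2}\ell+Y_j,\qquad D^{j+1}v=-\Theta\nabla D^jp+Z_j .\tag{19}$$

The remainders are polynomials satisfying the following upper bounds, where a negative depth means that the unknown does not occur.

| | weight | depth in $\ell$ | depth in $v$ | depth in $p$ |
|---|---|---|---|---|
| $X_j$ | $j$ | $j$ | $j-1$ | does not occur |
| $Y_j$ | $j$ | $j$ | $j$ | $j-1$ |
| $Z_j$ | $j-1$ | $j$ | $j-1$ | $j-1$ |

Moreover, each letter of $X_j$ carries at most two spatial derivatives.

To check these claims, let $W=\Theta(G-(D\ell)I)$, whose entries lie in $\mathcal P_0$. Then
$$D(\Theta\nabla f)=\Theta\nabla Df-W\nabla f,\qquad [L,D]f=\operatorname{div}(W\nabla f)+G_{ik}\partial_k(\Theta\partial_if).$$
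So $X_0=Z_0=0$, $Y_0=-\operatorname{tr}G^2$, and
$$X_{j+1}=DX_j+[L,D]D^j\ell,\qquad Y_{j+1}=DY_j+[L,D]D^jp,\qquad Z_{j+1}=DZ_j+W\nabla D^jp .$$
The claims follow from the three rules by induction on $j$.

**Lemma 5.** *Let $3\le k\le m$. Suppose that $\|f_i\|_{k-1-w_i}\lesssim1$ for $i=1,\dots,l$, where $l\lesssim1$ and the $w_i$ are integers with $0\le w_i\le k-1$ and $\sum w_i\le2k-4$. Then $\|f_1\cdots f_l\|_0\lesssim1$. If all $w_i\le k-2$, then also $\|f_1\cdots f_l\|_\Gamma\lesssim1$.*

*Proof.* The factors with $w_i\le k-3$ are bounded in $H^2$, hence pointwise. Since $\sum w_i\le2(k-2)$, what remains is at most one factor, or exactly two factors with $w_i=k-2$. Every factor is bounded in $L^2(\Omega)$. A factor with $w_i=k-2$ is bounded in $H^1$, hence in $L^4(\Omega)$ and $L^4(\Gamma)$. ∎

### 4.2 The induction

For $3\le k\le m$, let $(\mathrm S_k)$ be the statement
$$\sum_{j=0}^{k-1}\|D^j\ell\|_{k-j}+\sum_{j=0}^{k-2}\|D^jv\|_{k-j}+\sum_{j=0}^{k-3}\|D^jp\|_{k-j}\lesssim1 .$$

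**Proposition 6.** *Under* (H), *the statement $(\mathrm S_m)$ holds. Moreover,*
$$\|D\ell\|_m+\|Dp\|_m\lesssim1,\qquad \|X_j\|_0\lesssim1\quad(j\le m).$$

*Proof.* **Step 1: $(\mathrm S_3)$ and $(\mathrm{Dir}_3)$.** The function $D\Theta=\Theta D\ell$ vanishes on $\Gamma$, and
$$\Delta D\Theta=D^2\ell+\Delta v\cdot\nabla\Theta+2G_{ik}\partial_i\partial_k\Theta .$$
Since $\|\Theta^{\pm1}\|_2\lesssim1$, estimates (17), (11) and (6) give
$$\|D\ell\|_2\lesssim\|D\Theta\|_2\lesssim1+\|\nabla^2v\|_{L^3}+\|\nabla v\|_{L^\infty}\lesssim1+[v]_3 .$$
Together with (14) and (8), this yields $\|v\|_3+\|D\ell\|_2\lesssim1$.

Now (10), (11) and (7) give $\|Lp\|_1+\|L\ell\|_1\lesssim1$. By Lemma 4, $(\mathrm{Dir}_3)$ holds, so $\|p\|_3+\|\ell\|_3\lesssim1$. Finally $\|Dv\|_2=\|\Theta\nabla p\|_2\lesssim1$, and $\|D^2\ell\|_1\lesssim1$ by (11). This proves $(\mathrm S_3)$.

**Step 2: material derivatives gain one order.** Let $3\le k\le m$, and assume $(\mathrm S_k)$ and $(\mathrm{Dir}_2),\dots,(\mathrm{Dir}_k)$.

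By $(\mathrm S_k)$, a letter of weight $w\le k-1$ is bounded in $H^{k-1-w}$, provided its depth is at most $k-1$ for $\ell$, $k-2$ for $v$, and $k-3$ for $p$. Since $k-1\le2k-4$, Lemma 5 bounds in $L^2$ every element of $\mathcal P_{k-1}$ made of such letters. Applying this to spatial derivatives of the remainders and reading the table, we get

$$\|X_j\|_{k-1-j}\lesssim1\quad(j\le k-1),\qquad \|Y_j\|_{k-1-j}+\|Z_j\|_{k-j}\lesssim1\quad(j\le k-2).\tag{20}$$

We now use the three equations (19) in order. For $1\le j\le k-1$, the right side of the first is bounded in $H^{k-1-j}$, by $(\mathrm S_k)$, (11) and (20). So $(\mathrm{Dir}_{k+1-j})$ gives

$$\|D^j\ell\|_{k+1-j}\lesssim1\qquad(1\le j\le k),\tag{21}$$

where the case $j=k$ is (11).

By (20) and (21), the second equation gives $\|LD^jp\|_{k-1-j}\lesssim1$ for $0\le j\le k-2$. Hence

$$\|Lp\|_{k-1}\lesssim1,\qquad \|D^jp\|_{k+1-j}\lesssim1\quad(1\le j\le k-2).\tag{22}$$

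By (20), (22) and (7), the third equation gives

$$\|D^jv\|_{k+1-j}\lesssim1\qquad(2\le j\le k-1).\tag{23}$$

**Step 3: spatial derivatives.** Suppose in addition that $k<m$. Lemma 4 and (22) give $(\mathrm{Dir}_{k+1})$, so
$$\|p\|_{k+1}+\|\ell\|_{k+1}\lesssim\|Lp\|_{k-1}+\|D\ell\|_{k-1}\lesssim1 .$$
Then $\|Dv\|_k=\|\Theta\nabla p\|_k\lesssim1$, and $\|v\|_{k+1}\lesssim1$ by (14) and (21). With (21)–(23), this is $(\mathrm S_{k+1})$.

By induction, $(\mathrm S_m)$ holds, and so do (20)–(23) with $k=m$. This proves everything except the bound for $X_m$.

**Step 4: the remainder $X_m$.** Consider a letter of $X_m$ of weight $w\le m$. It carries at most two spatial derivatives.

- If its depth is at most $m-2$, then $w\le m-1$, and it is bounded in $H^{m-1-w}$ by $(\mathrm S_m)$.
- Otherwise it is a spatial derivative, possibly of order zero, of $D^{m-1}\ell$, $D^m\ell$ or $D^{m-1}v$. Then it is bounded in $H^{m-w}$ by (21) and (23).

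If a monomial of $X_m$ contains a letter of weight $m$, that letter is bounded in $L^2$, while the others have weight $0$ and are bounded pointwise. All other monomials are covered by Lemma 5 with $k=m$, because $m\le2m-4$. ∎

## 5. Time derivatives

By Proposition 6, the quantities $v$, $\nabla v$, $\nabla p$, $\nabla\Theta$, $D\ell$ and $\nabla Dp$ are pointwise $O(1)$.

On $\Gamma$ we have $\nabla p=-aN$ and $\nabla Dp=(\partial_NDp)N$. The tangential and normal parts of $D\nabla p=\nabla Dp-G\nabla p$ therefore give

$$DN=-\Pi GN,\qquad Da=-\partial_NDp-a\,N\cdot GN=O(1).\tag{24}$$

On the support of $\eta(d)$ we have $\partial_td=-v(t,\bar x)\cdot\nabla d$, where $\bar x=x-d\nabla d$ is the nearest boundary point. Thus $\partial_td$ and $\nabla\partial_td$ are $O(1)$ there, and so $D\varrho=O(1)$.

**Proposition 7.** *Under* (H), *$\ dE/dt\le C(B,m)$.*

*Proof.* We use the transport formulas
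$$\frac d{dt}\int_{\Omega_t}f=\int_{\Omega_t}(Df+f\operatorname{tr}G),\qquad \frac d{dt}\int_{\Gamma_t}f=\int_{\Gamma_t}\big(Df+f\operatorname{tr}(\Pi G)\big).$$
By the bounds above, the terms in which the derivative falls on a measure, on $\Theta^{-1}$, on $a^{-1}$, or on $\varrho$ in the interior are $O(1)$. By $(\mathrm S_m)$ and Lemma 5, elements of $\mathcal P_{m-1}$ whose letters have depth $0$ are $O(1)$ in $L^2(\Omega)$.

**The divergence term.** Let $1\le r\le m$ and $q=D^{r-1}\operatorname{div}v=D^r\ell$. By (19),
$$Dq=\Theta\Delta q+F,\qquad F=\nabla\Theta\cdot\nabla q-X_r .$$
Here $\|F\|_0\lesssim1$ by (11) and Proposition 6. Since $Dq=0$ on $\Gamma$,
$$\frac d{dt}\int_\Omega|\nabla q|^2=-2\int_\Omega\Delta q\,(\Theta\Delta q+F)+O(1)\le\int_\Omega\frac{F^2}{2\Theta}+O(1)\le C .$$

**The curl term.** We have
$$D(\partial_iv_j-\partial_jv_i)=\partial_j\Theta\,\partial_ip-\partial_i\Theta\,\partial_jp+(G^2)_{ji}-(G^2)_{ij}\in\mathcal P_0 .$$
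By (9), $D\nabla^{r-1}\operatorname{curl}v$ lies in $\mathcal P_{r-1}$ and has only letters of depth $0$. Its contribution is $O(1)$.

**The velocity and boundary terms.** For $r=0,1$ we have $\|D\nabla^rv\|_0\lesssim1$, and there is no boundary term because $\Pi\nabla p=0$. So let $2\le r\le m$ and put
$$\mathcal J=\int_\Gamma Q(N_k\nabla^rv_k,\nabla^rp).$$

By (9), $D\nabla^rv_k+\Theta\,\partial_k\nabla^rp$ lies in $\mathcal P_{r-1}$ and has only letters of depth $0$. Integrating by parts and using $\|v\|_m+\|p\|_m+\|D\ell\|_m\lesssim1$, we get

$$
\begin{aligned}
\frac12\frac d{dt}\int_\Omega\Theta^{-1}Q(\nabla^rv_k,\nabla^rv_k)
&=-\int_\Omega Q(\nabla^rv_k,\partial_k\nabla^rp)+O(1)\\
&=-\mathcal J+\int_\Omega Q(\nabla^rD\ell,\nabla^rp)+O(1)\\
&=-\mathcal J+O(1).
\end{aligned}\tag{25}
$$

Let $\alpha=\nabla^rp$, and let $G^{(s)}$ denote the matrix $G$ acting on the $s$-th index. In (9), separate the terms with $|J|=r$ and $|J|=1$. Since $\nabla p=-aN$, we get on $\Gamma$
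$$D\alpha=aN_k\nabla^rv_k+\nabla^rDp-\sum_{s=1}^rG^{(s)}\alpha+R .$$
Here $R$ is a sum of products $\nabla^bv\,\nabla^cp$ with $b+c=r+1$ and $2\le b,c\le r-1$. So $\|R\|_\Gamma\lesssim1$ by Lemma 5 with $k=m$. Also $\|\Pi\nabla^rDp\|_\Gamma\lesssim1$, by Lemma 3 and Proposition 6.

By (24), we have the matrix identity $\Pi\,D\Pi=\Pi G(I-\Pi)$, that is, $\Pi(D\Pi-G)=-\Pi G\Pi$. Applying it in each index gives
$$\Pi D(\Pi\alpha)=\Pi\big(aN_k\nabla^rv_k+\nabla^rDp+R\big)-\sum_{s=1}^r\Pi G^{(s)}\Pi\alpha .$$
Pair this with $a^{-1}\Pi\alpha$ and use $\|\Pi\alpha\|_\Gamma\lesssim1$. The result is
$$\frac12\frac d{dt}\int_\Gamma a^{-1}|\Pi\nabla^rp|^2=\mathcal J+O(1).$$
Adding (25) cancels $\mathcal J$. ∎

**The injectivity radius.** Let $x(t)\ne y(t)$ be two boundary particles, and put
$$h=y-x,\qquad \kappa=\frac{2N(x)\cdot h}{|h|^2}.$$
By (24), with $N$ and $G$ evaluated at $x$,
$$\frac d{dt}(N\cdot h)=N\cdot\big(v(y)-v(x)-(h\cdot\nabla)v(x)\big)+(N\cdot GN)(N\cdot h).$$
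Let $\tilde v$ be any $C^2$ extension of $v(t,\cdot)$ to $\mathbb R^n$. Taylor's formula and the bound $|\dot h|\le\|\nabla\tilde v\|_{L^\infty}|h|$ give, with an absolute constant $c$,

$$|\dot\kappa|\le c\,\|\tilde v\|_{C^2(\mathbb R^n)}\,(1+|\kappa|).\tag{26}$$

The formula $DN=-\Pi GN$ holds for any hypersurface transported by $v$, so (26) does not require (H). By (5), $1/\iota(t)$ is the supremum of $|\kappa(t)|$ over all pairs of particles. We draw two conclusions.

First, take a fixed smooth extension of $v$ to $[0,T]\times\mathbb R^n$ with compact support. By (26) and Gronwall's inequality, the functions $\kappa$ are uniformly Lipschitz on $[0,T]$. So $1/\iota$ is continuous for every smooth solution.

Second, at a time when (H) holds, take Stein's extension. Then $\|\tilde v\|_{C^2}\lesssim\|v\|_4\lesssim1$ and $|\kappa|\le B$, so

$$|\dot\kappa|\lesssim1 .\tag{27}$$

This is a differential version of Federer's theorem on the stability of the reach [F, Theorem 4.19].

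## 6. Proof of Theorem 1

Since $D\Theta=\Theta\operatorname{div}v$, the temperature stays positive. The maximum principle for $D\Theta=\Theta\Delta\Theta$ gives the first part of (4) on all of $[0,T]$, because the boundary value $\Theta_b$ is a value of $\Theta_0$.

The inequalities (3) imply (H) with $B=16A$. Indeed, they give
$$\frac1{16A}\le\frac{\iota(0)}{16}\le d_0\le\frac{\iota(0)}2\le\iota(t),$$
and the other conditions are immediate. In particular, (H) holds at $t=0$.

Next we bound $E(0)$ from below. The Gauss map of $\Gamma_0$ is onto the unit sphere, and its Jacobian is at most $|\mathrm{II}|^{n-1}$. So $\int_{\Gamma_0}|\mathrm{II}|^{n-1}\ge|\mathbb S^{n-1}|$. Using (15), and also $|\Gamma_0|\lesssim1$ when $n=2$, we obtain
$$E(0)\ge\int_{\Gamma_0}a^{-1}|\Pi\nabla^2p|^2=\int_{\Gamma_0}a\,|\mathrm{II}|^2\gtrsim1 .$$
We also have $a_0\gtrsim1$ and $1/\iota(0)\gtrsim1$.

Let $[0,T_*]$ be the largest subinterval of $[0,T]$ starting at $0$ on which (3) holds. On this interval we integrate Proposition 7, the bounds (24) and (27), and the bound $|\operatorname{div}v|\lesssim1$. We obtain a constant $C=C(A,m)\ge1$ such that $E(0)$, $a_0$ and $1/\iota(0)$ are all at least $1/C$, and for $t\le T_*$,
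$$E(t)\le E(0)+Ct,\qquad a\ge a_0-Ct,\qquad \frac1{\iota(t)}\le\frac1{\iota(0)}+Ct,\qquad e^{-Ct}\le\frac{|\Omega_t|}{|\Omega_0|}\le e^{Ct}.$$

For $t\le1/(4C^2)$ these bounds imply (3) with strict inequalities. By continuity, $T_*\ge\min\{T,1/(4C^2)\}$. The second part of (4) follows, since
$$|\mathrm{II}|+\frac1{\iota(t)}\le\frac{1+\sqrt2}{\iota(t)}\le\frac5{\iota(0)} .$$

Finally, $A$ may be replaced by $\lceil A\rceil$. So we can take for $\tau_m$ any positive continuous function with $\tau_m(A)\le1/\big(4C(\lceil A\rceil,m)^2\big)$. ∎

## References

[A] T. Alazard, *Low Mach number limit of the full Navier–Stokes equations*, Arch. Ration. Mech. Anal. 180 (2006), 1–73.

[CL] D. Christodoulou and H. Lindblad, *On the motion of the free surface of a liquid*, Comm. Pure Appl. Math. 53 (2000), 1536–1602.

[F] H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959), 418–491.

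[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GW] X. Gu and Y. Wang, *Well-posedness and low Mach number limit of the free boundary problem for the Euler–Fourier system*, arXiv:2308.15332.

[LL] H. Lindblad and C. Luo, *A priori estimates for the compressible Euler equations for a liquid with free surface boundary and the incompressible limit*, Comm. Pure Appl. Math. 71 (2018), 1273–1333.

[LZ] T. Luo and H. Zeng, *On the free surface motion of highly subsonic heat-conducting inviscid flows*, Arch. Ration. Mech. Anal. 240 (2021), 877–926; arXiv:1709.06925. Numbering refers to the arXiv version.

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[Z] R. Zhang, *Free boundary problem of low Mach number magnetohydrodynamic flows*, arXiv:2507.19268.
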